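\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathcal C}
\def\S{\mathcal S}
\def\Re{\mathcal R}

\title{A short proof of boundedness for weakly reversible, single linkage class reaction systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mass-action system whose reaction diagram is strongly connected has bounded trajectories, even if its rate constants vary in time between positive bounds. This is a theorem of Anderson from 2011. We give a self-contained proof, about a page long, that uses only calculus and linear algebra. One inequality carries a bound from the source of a reaction to its product, and the tangent line inequality for the entropy does the rest. Neither tiers nor Birch's theorem is needed. The argument also bounds each trajectory linearly in terms of its initial size, uniformly over compatibility classes, and leads to a short proof of permanence.
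\end{abstract}

\section{Introduction}

Chemical reaction network theory, which grew out of the work of Horn, Jackson, and Feinberg \cite{Feinberg, HornJackson}, looks for properties of a mass-action system that can be read from its reaction diagram, whatever the rate constants may be. One such property is that no concentration grows without bound. This is automatic when a linear combination of the concentrations with positive coefficients is conserved. Otherwise the trajectories move in an unbounded polyhedron, and a bound has to come from a comparison of the reaction rates. Our purpose is to show how little is needed for this comparison when the diagram is strongly connected.

\subsection{Statement of the problem}

\begin{definition}
A trajectory $x(t)$ in $\R^N$ is {\em bounded} if it is defined for all $t\ge0$ and $\sup_{t\ge 0}|x(t)|<\infty$.
\end{definition}

The following problem was posed by Anderson \cite{AndersonBounded}. Its terms are recalled in Section \ref{sec:prelim}.

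\vspace{.1in}

\noindent\textbf{Boundedness Conjecture.} If a mass-action system is weakly reversible, then each of its trajectories is bounded.

\vspace{.1in}

Anderson settled the case of a single linkage class, with rate constants that may vary in time \cite[Theorem 3.12]{AndersonBounded}, and this is the theorem we reprove. His proof sorts the monomials into tiers along subsequences, imports a domination argument from \cite{AndersonGAC}, and builds a conservation relation from Stiemke's theorem. Gopalkrishnan, Miller, and Shiu \cite{GMS} extended the result to permanence of strongly endotactic systems, using jets and extensions of Birch's theorem; see \cite{ACKN} for a treatment by tiers. Recent preprints of OpenAI \cite{OpenAI1, OpenAI2} establish boundedness and permanence for any number of linkage classes, with constant rates. The invariant polytopes of \cite{OpenAI1} come from a considerably longer construction, by induction on the dimension.

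The simplest earlier proof that we know is that of Boros and Hofbauer, which occupies the first five lemmas of \cite[Section 5]{BH}. They split the derivative of the entropy into three sums according to a chosen path of reactions, and estimate one of the sums by a limit lemma quoted from \cite{Boros, DFJN}. They then invoke Birch's theorem \cite[Lemma 4B]{HornJackson}, in the form that certain ratios of monomials map each positive compatibility class homeomorphically onto an orthant, to pass from monomials back to concentrations.

\subsection{Results in this paper}

Let $V$ be the entropy function of Horn and Jackson, whose gradient is $\ln x$, and let $S$ be the stoichiometric subspace. At a time when $V$ is not decreasing along a trajectory, we show that
\[
   v\cdot \ln x\le A|v| \quad\text{for all } v\in S,
\]
with $A$ a constant. The trajectory itself supplies a vector of $S$, namely $x-x_0$, and for this vector convexity gives
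\[
   V(x)\le V(x_0)+A|x-x_0|.
\]
Since $V$ grows faster than linearly, this confines $x$ to a bounded set, and the theorem follows.

The use of $V$ for this problem is due to Anderson, and the closest earlier argument is that of \cite{BH}. The first inequality above (Lemma \ref{lem:key}) is a form of an estimate that goes back to Nachman; see \cite[Lemma 3.3]{DFJN} and \cite[Lemma 8]{Boros}. From that line of work we take the division by the largest monomial and the bound $se^{-s}\le1$. We then keep a single term of the resulting sum, so that no splitting and no limit lemma are required. Wiuf \cite{Wiuf} propagates an estimate from reaction to reaction in a similar way for complex-balanced systems.

The main saving is the second inequality. It removes from the proof all of the geometry of compatibility classes, which is handled by Stiemke's theorem in \cite{AndersonBounded} and by Birch's theorem in \cite{BH}. The growth of $V$ is also what underlies the classical proofs of Birch's theorem, but we need none of its existence, uniqueness, or continuity assertions. As a by-product, our constants do not depend on the class (Corollary \ref{cor:linear}).

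Section \ref{sec:prelim} fixes the terminology. The complete proof of Anderson's theorem consists of Lemma \ref{lem:key} and Theorem \ref{thm:main}. Section \ref{sec:permanence}, which that proof does not use, derives permanence from the same lemma.

\section{Preliminary concepts and notation}
\label{sec:prelim}

The definitions below are the usual ones; see \cite{Feinberg}. For $v\in\R^N$ we write $|v|=\sum_i|v_i|$. For $x\in\R^N_{>0}$ we write $\ln x=(\ln x_1,\dots,\ln x_N)$, so that the monomial $x^y=x_1^{y_1}\cdots x_N^{y_N}$ equals $e^{y\cdot\ln x}$.

\vspace{.125in}

\noindent\textbf{Reaction networks.} A {\em reaction network} $\{\S,\C,\Re\}$ consists of a set $\S$ of $N$ species, a finite set $\C\subset\Z^N_{\ge0}$ of {\em complexes}, and a nonempty set $\Re$ of {\em reactions} $y_k\to y_k'$ between distinct complexes. We call $y_k$ the {\em source}, $y_k'$ the {\em product}, and $y_k'-y_k$ the {\em reaction vector}. The reaction vectors span the {\em stoichiometric subspace} $S$.

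\begin{definition}
The {\em reaction diagram} is the directed graph with vertex set $\C$ and edge set $\Re$. Its connected components are the {\em linkage classes}, and the network is {\em weakly reversible} if all of them are strongly connected.
\end{definition}

Thus a network is weakly reversible with a single linkage class exactly when every complex can be reached from every other along a directed path.

\vspace{.125in}

\noindent\textbf{Dynamics.} The vector of concentrations solves
\begin{equation}
   \dot x(t)=\sum_k\kappa_k(t)\,x(t)^{y_k}\,(y_k'-y_k),\qquad x(0)=x_0.
   \label{eq:ode}
\end{equation}

\begin{definition}
The system \eqref{eq:ode} has {\em bounded mass-action kinetics} if the functions $\kappa_k$ are measurable and there is an $\eta\in(0,1)$ with $\eta\le\kappa_k(t)\le1/\eta$ for all $k$ and all $t\ge0$.
\end{definition}

Solutions are locally absolutely continuous, and statements about time derivatives are meant for almost every $t$. The right side of \eqref{eq:ode} is locally Lipschitz in $x$, uniformly in $t$. Hence there is a unique maximal solution, it depends continuously on $x_0$, and it is defined for all $t\ge0$ if it stays in a bounded set.

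Let $x_0\in\R^N_{>0}$. Each negative term of $\dot x_i$ contains the factor $x_i$, so on a compact time interval $\dot x_i\ge-Cx_i$ for some $C$, and no coordinate reaches zero. Moreover $\dot x\in S$. The solution therefore stays in $(x_0+S)\cap\R^N_{>0}$, the {\em positive compatibility class} of $x_0$.

\section{Main results}
\label{sec:results}

We begin with the only step in which the reaction diagram plays a role.

\begin{lemma}
\label{lem:key}
Let $\{\S,\C,\Re\}$ be weakly reversible with a single linkage class, and let $\eta\in(0,1)$. There is an $A>0$, depending only on the network and $\eta$, with the following property. If $\theta\in\R^N$ and numbers $\kappa_k\in[\eta,1/\eta]$ satisfy
\begin{equation}
   \sum_k\kappa_k\,e^{\theta\cdot y_k}\;\theta\cdot(y_k'-y_k)\ge0,
   \label{eq:hyp}
\end{equation}
then $\theta\cdot v\le A|v|$ for every $v\in S$.
\end{lemma}

\begin{proof}
Let $\mu=\max_{y\in\C}\theta\cdot y$, and put $u(y)=\mu-\theta\cdot y\ge0$ for $y\in\C$. Dividing \eqref{eq:hyp} by $e^{\mu}$ and using $se^{-s}\le1$, we get
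\[
   \sum_k\kappa_k\,e^{-u(y_k)}\,u(y_k')\;\le\;\sum_k\kappa_k\,e^{-u(y_k)}\,u(y_k)\;\le\;\frac{|\Re|}{\eta}.
\]
The terms on the left are nonnegative, so each of them is at most $|\Re|/\eta$. With $K=|\Re|/\eta^2$, this gives
\begin{equation}
   u(y_k')\le K e^{u(y_k)}\qquad\text{for every reaction } y_k\to y_k'.
   \label{eq:step}
\end{equation}
Define an increasing sequence by $L_0=0$ and $L_{j+1}=Ke^{L_j}$. The function $u$ vanishes at some complex, and every complex is reached from that one in at most $|\C|$ reactions. By \eqref{eq:step}, $0\le u\le L:=L_{|\C|}$ on $\C$, and so $|\theta\cdot(y_k'-y_k)|\le L$ for all $k$.

Fix a basis of $S$ made of reaction vectors. There is a $\gamma>0$, depending only on this basis, such that the absolute values of the coordinates of any $v\in S$ sum to at most $\gamma|v|$. Then $A=\gamma L$ has the required property.
\end{proof}

\subsection{Bounded trajectories}

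The entropy function is
\[
   V(x)=\sum_{i=1}^N\big(x_i\ln x_i-x_i+1\big),\qquad x\in\R^N_{\ge0},
\]
where $0\ln0=0$. It is continuous, nonnegative, and convex, its gradient on $\R^N_{>0}$ is $\ln x$, and $V(x)/|x|\to\infty$ as $|x|\to\infty$.

\begin{theorem}[Anderson \cite{AndersonBounded}]
\label{thm:main}
Consider a weakly reversible, single linkage class system with bounded mass-action kinetics. For every $x_0\in\R^N_{>0}$, the trajectory starting at $x_0$ is bounded.
\end{theorem}

\begin{proof}
With $A$ from Lemma \ref{lem:key}, let
\[
   Q=\{x\in\R^N_{\ge0}\,:\,V(x)\le V(x_0)+A|x-x_0|\}.
\]
This set contains $x_0$, and it is bounded because $V$ grows faster than linearly. So $B=\sup_QV$ is finite and $V(x_0)\le B$.

The derivative $\frac{d}{dt}V(x(t))=\ln x(t)\cdot\dot x(t)$ is the left side of \eqref{eq:hyp} with $\theta=\ln x(t)$ and $\kappa_k=\kappa_k(t)$. Suppose that it is nonnegative at time $t$, and write $x=x(t)$. Convexity, followed by Lemma \ref{lem:key} with $v=x-x_0\in S$, gives
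\[
   V(x)-V(x_0)\;\le\;(x-x_0)\cdot\ln x\;\le\;A|x-x_0|.
\]
Thus $x\in Q$, and $V(x)\le B$.

In other words, $V(x(t))$ has negative derivative whenever it exceeds $B$. It therefore never exceeds $B$: if $V(x(T))>B$, it would decrease from the last time before $T$ at which it equals $B$, which is absurd. Hence the solution stays in the bounded set $\{V\le B\}$, and in particular it exists for all $t\ge0$.
\end{proof}

This completes the proof of Anderson's theorem. Estimating $B$ gives a little more.

\begin{corollary}
\label{cor:linear}
In the setting of Theorem \ref{thm:main} there is a constant $C$, depending only on the network and $\eta$, such that
\[
   |x(t)|\le C(1+|x_0|)\qquad\text{for all } t\ge0 \text{ and all } x_0\in\R^N_{\ge0}.
\]
\end{corollary}

\begin{proof}
By continuous dependence on $x_0$, we may assume $x_0\in\R^N_{>0}$. For every real $b$, the inequality $bs\le s\ln s-s+e^b$, valid for $s\ge0$, gives
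\begin{equation}
   b|x|\le V(x)+Ne^b,\qquad x\in\R^N_{\ge0}.
   \label{eq:young}
\end{equation}
Taking $b=2A$, we find for $x\in Q$ that
\[
   V(x)\le V(x_0)+A|x_0|+\tfrac12\big(V(x)+Ne^{2A}\big).
\]
Hence $B\le2V(x_0)+2A|x_0|+Ne^{2A}$. Now take $b=\ln(e+|x_0|)\ge1$. Then $V(x_0)\le b|x_0|+N$, and \eqref{eq:young} yields
\[
   |x(t)|\le\frac{B+Ne^b}{b}\le(2+2A+N)\,|x_0|+N\big(2+e+e^{2A}\big).\qedhere
\]
\end{proof}

The constant is explicit, but it is a tower of exponentials and we make no claim that it is sharp.

\subsection{Permanence}
\label{sec:permanence}

\begin{definition}
A system is {\em permanent} if each positive compatibility class $P$ has a compact subset $\Omega\subset P$ such that every trajectory in $P$ lies in $\Omega$ for all sufficiently large $t$.
\end{definition}

In \cite[Corollary 3.15]{AndersonBounded}, permanence is obtained under the added hypothesis of a uniform eventual lower bound on the concentrations. That hypothesis was removed in \cite{GMS} and again in \cite{BH}, where a forward-invariant absorbing set is built face by face. Lemma \ref{lem:key} gives a direct route to permanence. The entropy of the vanishing species, which we use next, appears in \cite{AndersonGAC, BH, Wiuf}, and the choice of a maximal zero set appears in \cite{BH}.

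\begin{lemma}
\label{lem:confine}
In the setting of Theorem \ref{thm:main}, let $Z$ be a nonempty compact subset of a positive compatibility class $P$. There is a compact set $\Omega\subset P$ such that every trajectory with $x(s)\in Z$ at some time $s\ge0$ satisfies $x(t)\in\Omega$ for all $t\ge s$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the closure of the set of all such points $x(t)$. A shift of time does not change $\eta$, so $\Omega$ is compact by Corollary \ref{cor:linear}. It remains to show that no point of $\Omega$ has a zero coordinate.

Suppose otherwise. Choose $\bar x\in\Omega$ with as many zero coordinates as possible, and let $W=\{i:\bar x_i=0\}$. Let $M$ bound all coordinates on $\Omega$, and define
\[
   H(x)=\sum_{i\in W}x_i\big(1+\ln(M/x_i)\big).
\]
On $\Omega$ this function is continuous, $H(\bar x)=0$, and $H(x)\ge x_i$ for $i\in W$. At positive points $\nabla H=-\theta$, where $\theta_i=\ln(x_i/M)$ for $i\in W$ and $\theta_j=0$ for $j\notin W$.

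There is a $\delta>0$ such that $x_j\ge\delta$ for all $j\notin W$ whenever $x\in\Omega$ and $H(x)\le\delta$. Indeed, if there were not, compactness would give a point of $\Omega$ with more zero coordinates than $\bar x$. For positive $x\in\Omega$ with $H(x)\le\delta$, we may thus write
\[
   \kappa_k(t)x^{y_k}=\tilde\kappa_k\,e^{\theta\cdot y_k},\qquad
   \tilde\kappa_k=\kappa_k(t)\prod_{i\in W}M^{y_{k,i}}\prod_{j\notin W}x_j^{y_{k,j}}\in[\tilde\eta,1/\tilde\eta],
\]
where $\tilde\eta\in(0,1)$ does not depend on $x$ or $t$. Let $\tilde A$ be the constant of Lemma \ref{lem:key} for $\tilde\eta$.

Fix $c\in P$ and put $v=\bar x-c\in S$. If $x\in\Omega$ is positive and $H(x)\le\epsilon$, then
\[
   \theta\cdot v=\sum_{i\in W}c_i\ln(M/x_i)\ge\ln(M/\epsilon)\sum_{i\in W}c_i.
\]
Choose $\epsilon\in(0,\delta]$ so small that the right side exceeds $\tilde A|v|$ and that $H>\epsilon$ on $Z$. By Lemma \ref{lem:key}, $\frac{d}{dt}H(x(t))=-\theta\cdot\dot x(t)>0$ whenever $x(t)\in\Omega$ and $H(x(t))\le\epsilon$. So $H$ cannot fall below $\epsilon$ along a trajectory that has visited $Z$. It follows that $H\ge\epsilon$ on $\Omega$, which contradicts $H(\bar x)=0$.
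\end{proof}

\begin{theorem}[\cite{BH, GMS}]
Every weakly reversible, single linkage class system with bounded mass-action kinetics is permanent.
\end{theorem}

\begin{proof}
Fix a positive compatibility class $P$ and a point $c\in P$. Let
\[
   g(x)=(x-c)\cdot\ln x-A|x-c|,\qquad Z=\{x\in P:g(x)\le1\}.
\]
The function $g$ is a sum of continuous functions of the individual coordinates, each tending to $+\infty$ at both ends of $(0,\infty)$. Hence $Z$ is compact, and it contains $c$. By Lemma \ref{lem:confine}, it suffices to show that every trajectory in $P$ meets $Z$.

Suppose that one does not. By Lemma \ref{lem:confine}, applied to its initial point, it stays in a compact subset of $P$ on which $g\ge1$. For $x$ in this subset and all $\kappa_k\in[\eta,1/\eta]$, Lemma \ref{lem:key} with $\theta=\ln x$ and $v=x-c$ shows that the left side of \eqref{eq:hyp} is negative. By compactness it is at most $-\epsilon$ for some $\epsilon>0$. Then $V(x(t))\le V(x_0)-\epsilon t$ for all $t\ge0$, which is impossible since $V\ge0$.
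\end{proof}

\end{document}
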